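# Broadcast with Optimal Energy in Arbitrary Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the randomized energy complexity of broadcast in multi-hop radio networks of unknown topology. It is $\Theta(\log n)$ with collision detection and $\Theta(\log n\log\Delta)$ without it. This closes the two gaps for randomized algorithms left by Chang, Dani, Hayes, He, Li and Pettie. Without collision detection, optimal energy is also compatible with almost optimal latency: for every fixed $\varepsilon>0$, a node at distance $d$ from the source is informed by time $O(dn^\varepsilon)$.

## 1. Introduction

King, Phillips, Saia and Young [1] studied how much the nodes of a radio network can sleep while a message is broadcast. Their network is a grid with a given collision-free schedule, and they asked what can be done on other networks. We find the optimal energy for arbitrary unknown networks with no given schedule, in the standard model of [2].

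### Model

The network is a connected undirected graph. Nodes know an upper bound $n$ on its size and an upper bound $\Delta$ on its degrees, with $2\le\Delta\le n$. They have a common clock and private randomness.

In each slot a node transmits, listens or sleeps. A listener receives a message if exactly one neighbor transmits. In the **CD** model it can distinguish a collision from silence, and in the **No-CD** model it cannot. In the **collision-free** model it receives all messages sent by its neighbors.

The **energy** of an algorithm is the maximum, over nodes, of the number of slots spent transmitting or listening. A source must deliver a message to all nodes with high probability (whp), meaning with probability $1-n^{-c}$ for any prescribed constant $c$.

### Previous results

The best energy bounds we know of are those of Chang et al. [2].

| Model | Lower bound [2] | Upper bound [2] | This paper |
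|---|---|---|---|
| CD | $\Omega(\log n)$ | $O\!\left(\log n\,\frac{\log\log\Delta}{\log\log\log\Delta}\right)$ | $O(\log n)$ |
| No-CD | $\Omega(\log n\log\Delta)$ | $O(\log^2 n\log\Delta)$, time $\tilde O(n)$ | $O(\log n\log\Delta)$, time $O(Dn^\varepsilon)$ |
| Collision-free | $\Omega(\log n)$ | $O(\log n)$, time $\tilde O(n)$ | $O(\log n)$, time $O(Dn^\varepsilon)$ |

Here $D$ is the diameter. For constant $\Delta$, [2] already obtains $O(\log n)$ energy in No-CD. Barenboim and Maimon [3] obtain $O(\log n)$ deterministically in the collision-free sleeping model.

The previous algorithms in the table take $\Omega(n)$ time even when $D$ is small. Faster algorithms are known with larger polylogarithmic energy. Time $D^{1+\varepsilon}\log^{O(1/\varepsilon)}n$ is achieved in [2], and time $D\operatorname{polylog}n$ by Dani and Hayes [4]. Whether time and energy can be minimized simultaneously is posed as an open problem in [2].

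### New results

**Theorem 1.** In CD there is a polynomial-time algorithm with energy $O(\log n)$ that whp elects a leader, builds a spanning tree and completes broadcast.

**Theorem 2.** Fix $\varepsilon>0$. In No-CD there is a broadcast algorithm with energy $O(\log n\log\Delta)$ such that whp every node at distance $d\ge1$ from the source is informed by time $O(dn^\varepsilon)$. In the collision-free model the same latency is achieved with energy $O(\log n)$.

All three energy bounds match the lower bounds in the table [2, Theorems 1 and 2]. Messages have $O(\log n)$ bits besides the broadcast message itself. Unlike [1], we allow a polynomially small error probability and do not treat Byzantine or changing faults.

### Ideas and credit

Both algorithms merge trees on which communication is scheduled by depth, as in [2].

In CD, isolating one of many senders can cost $\log\log n$ energy, so we cannot do it in each of $\log n$ merging rounds. We instead perform $\log\log n$ rounds at a time using only one-bit signals, and isolate senders only between these batches. Randomly increasing *ranks* guarantee that $O(\log n/\log\log n)$ batches suffice.

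In No-CD, we show that a constant error probability per hop gives a constant error probability along a whole tree, whatever its depth. We then build a low-diameter decomposition from phases of constant length. Such a phase need not contract an edge in a dense region, but there it raises a rank, and ranks stay small.

We use several known ideas:

- the Decay protocol [5];
- alternating sweeps with random elimination of roots [2];
- searching for the contention level [6], here by multiplicative weights as in noisy binary search [7];
- clustering by random shifts [8] and by sampled centers [9];
- iterated contraction [10].

## 2. Common tools

We may assume that $n$ is larger than any given constant. Nodes draw $O(\log n)$-bit identifiers, which are distinct whp. A node that would exceed the claimed energy bound stops, so it suffices to prove that bound whp. We write $N[v]$ for the closed neighborhood of $v$.

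We use the following union bound repeatedly. If each of $M$ successive events has probability at most $p$ conditional on the past, then

$$\Pr[\text{at least } j \text{ of them occur}]\le 2^Mp^j. \tag{1}$$

**Tries.** A *try* consists of $L=\lceil\log_2\Delta\rceil+3$ slots. Each sender independently transmits in at most one of them, choosing slot $\ell$ with probability $2^{-\ell}$. If a listener has $d\ge1$ sending neighbors, then slot $\lceil\log_2d\rceil+3$ delivers a message with probability at least $\frac1{16}\cdot\frac78>\frac1{20}$.

**Links.** Every node will hold $O(1)$ colors from a common palette. A *link* from $v$ to a neighbor $u$ is a color, known to $v$, that is held by $u$ and by no other node of $N[v]$. We say that $v$ *owns* the link.

A *frame* contains an announcement slot and a block of write slots for every color.

- A node *announces* by transmitting in the announcement slots of its colors. The owner of a link to it can *read* the announcement without collision.
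- A node *writes* to $u$ by transmitting in the write block of its link to $u$.

When $u$ listens to the write block of one of its colors, its only transmitting neighbors are nodes writing to $u$. Thus communications addressed to different nodes never interfere.

**Clusters.** We maintain a partition of the nodes into rooted trees, called *clusters*. Each node knows its depth and its cluster's data, including the root's identifier. Every tree edge has a link in one of its two directions. The owner knows whether the link leads to its parent or to a child.

Suppose all depths are below a known bound $R$, and each node owns at most $w\ge1$ tree links. Using one frame per depth, the root can send a message to its cluster (a *downcast*). In the same way, a single node can send a message to its root (an *upcast*). A tree edge is crossed by reading if the receiver owns the link, and by writing otherwise. Both operations are error-free, take $R$ frames and cost $O(w)$ energy.

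**Hooks.** Suppose a node $x$ of cluster $C$ has a link to a node $y$ outside $C$, and knows the depth and cluster data of $y$. Then $C$ can *hook* along $xy$: it is rerooted at $x$ and attached below $y$.

To implement this, an upcast from $x$ gives the nodes on the path to the old root their new parents and depths. A downcast in the old tree then updates the other nodes. The merged cluster keeps the root and data of $y$'s cluster. All new depths are below $\operatorname{depth}(y)+2R$.

**Ranks.** Every cluster has a rank, initially $0$, which is shared by its nodes. A *promotion* increases it by one. We only ever hook onto clusters of equal or higher rank. Hence the rank of a node never decreases, and the rank of a cluster equals the number of promotions its root has received.

## 3. Collision detection: proof of Theorem 1

In this section a node's only color is its identifier. Knowing a neighbor's identifier therefore gives a link to it. Each node owns the link to its parent, so $w=1$, and we take $R=n$.

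Since a listener can tell whether anyone writes to it, a cluster can compute the OR of its nodes' bits with $O(1)$ energy.

Put
$$q=\lceil(\log n)^{1/4}\rceil,\qquad J=\lceil A\log n/\log q\rceil,$$
where $A$ is a large constant. Starting from singleton clusters, we run $J$ epochs, each of amortized energy $O(\log q)=O(\log\log n)$. A root is promoted at most twice per epoch, so ranks have $O(\log q)$ bits.

### 3.1 Isolating a sender

**Lemma 3.** Suppose a listener has $d\in[1,\Delta]$ candidate neighbors. Consider independent, identically distributed tries in which only candidates take part. Each candidate takes part with probability at least $1/2$, with arbitrary correlations within a try. By listening to one slot in each of $120Q$ tries, the listener can receive a message except with probability $L(6/7)^Q$.

*Proof.* A *test* of level $\ell$ listens to slot $\ell$ in up to 120 tries, stopping at the first slot that is not silent. If this slot contains a message, we are done. If it contains a collision, the test answers "higher". If all 120 slots are silent, it answers "lower".

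Let $\ell^*=\lceil\log_2d\rceil+3$. Suppose $\ell\ge\ell^*$ and $X$ candidates take part in a try. A message has probability at least $\frac78X2^{-\ell}$, and a collision has probability at most $\frac1{16}X2^{-\ell}$. So the answer "higher" has probability at most $1/14$.

Suppose $\ell\le\ell^*$. Slot $\ell$ is at least as likely to be non-silent as slot $\ell^*$, for which the probability is at least $\frac78\cdot\frac12\cdot\frac1{16}>\frac1{40}$. So "lower" has probability at most $e^{-3}<1/14$.

Give each level weight 1 and always test a weighted median $\ell$. On "higher", halve the weights of all levels $\le\ell$. On "lower", halve those of all levels $\ge\ell$. Each unsuccessful test multiplies the total weight by at most $3/4$.

Each test halves the weight of $\ell^*$ with conditional probability at most $1/7$. The number $Z$ of such halvings in at most $Q$ tests therefore satisfies $\mathbb E\,2^Z\le(8/7)^Q$. If all $Q$ tests are unsuccessful, then $2^{-Z}\le L(3/4)^Q$. Markov's inequality gives the claim. ∎

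**Select.** Some nodes of a cluster offer items, and the cluster must choose one. Items move up the tree, depth by depth. Each parent first checks whether any child has an item. If so, it applies Lemma 3 to those children in its write block, and announces after each test whether they may stop. The root downcasts its choice.

We reserve time for $O(\log n)$ tests per depth, so all selections succeed whp. Each search costs its participants $O(\log q+Y)$ energy, where $\Pr[Y>y]\le(6/7)^y$ for integers $y\ge0$, conditional on the past. Each node will take part in $O(J)$ such searches. By the exponential moment bound, their total cost is $O(J\log q+\log n)=O(\log n)$ whp. We omit this cost from now on.

**Find.** Each node $v$ first computes $\rho^*(v)$, the maximum rank in $N[v]$. For this, there is a slot for every possible prefix of a rank, in order of length. Every node transmits in the slots of the prefixes of its own rank. If $v$ has determined a prefix $s$ of the maximum, the next bit is 1 exactly when its own rank starts with $s1$ or slot $s1$ is not silent.

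Next, $v$ looks for a neighbor of rank $\rho^*(v)$ outside its cluster. Each root downcasts $O(\log q)$ random bits. For every index $i$, rank $\rho$ and bit $b$, there is a try whose senders are the nodes with rank $\rho$ and $i$-th bit $b$. They send their identifiers and cluster data.

Node $v$ applies Lemma 3 to the tries with rank $\rho^*(v)$ and the bit opposite to its own. If a suitable neighbor exists, $v$ finds one except with probability $q^{-2}$. The energy is $O(\log q)$.

**Executing many hooks.** Suppose clusters have labels in a polynomial range, and each chosen hook leads to a smaller label, known to the hooking node. Give each label a turn, in increasing order. In its turn a cluster executes its hook, if any, and its nodes then announce their depths and cluster data. A hooking node $x$ reads its target $y$ during $y$'s earlier turn. This executes the whole forest of hooks with $O(1)$ energy.

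### 3.2 Two merging operations

**Climb.** Run Find. By bitwise ORs, each cluster computes the highest rank found by any of its nodes. If this exceeds its own rank, it selects an edge attaining that rank. Execute these hooks in order of decreasing rank.

Climb costs $O(\log q)$ energy. Except with probability $q^{-2}$, a given node $v$ ends with rank at least the previous maximum over $N[v]$.

**Contract.** Run Find. Every node that found a neighbor of its own rank keeps that edge and is its owner. These edges form a multigraph $F$ on the clusters. Ranks are constant on each component of $F$, and each node owns at most one edge of $F$.

Clusters carry distinct labels $\mu(C)\in[1,M]$, initially their roots' identifiers. By reading announcements, the owner of an edge knows the labels at both ends. A *sink* is a cluster with no $F$-neighbor of smaller label. A cluster can learn whether it is a sink with one write step and one OR.

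Suppose some clusters are marked. A *sweep* visits the clusters in increasing or in decreasing order of label, and marks each cluster that has a marked $F$-neighbor when it is visited.

A sweep costs $O(1)$ energy. First all nodes announce their marks. Then, in the turn of cluster $C$:

1. Each node in a marked cluster that owns an edge into $C$ writes to the other endpoint.
2. Cluster $C$ computes its mark by an OR. For edges owned by its own nodes, it uses the announcements those nodes have read.
3. The nodes of $C$ announce the mark.

A node is awake in at most two turns: that of its own cluster and that of the cluster at the other end of its edge.

In a *round*, all marks are cleared and each sink marks itself with probability $1/2$. An increasing sweep and a decreasing sweep follow. To *relabel* after a round, set
$$\mu'(C)=\begin{cases}\mu(C)&\text{if } C \text{ was marked by the end of the first sweep},\\ 2M+1-\mu(C)&\text{if } C \text{ was first marked in the second sweep},\\ 2M+\mu(C)&\text{otherwise,}\end{cases}$$
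and replace $M$ by $3M$. Each node computes its new label from its own marks, so no sender has to be isolated.

With $s=\lceil\log_{4/3}q\rceil$, Contract continues as follows.

1. Run $s$ rounds, relabeling after each.
2. Every non-sink selects an $F$-edge to a smaller label. For edges owned by the other side, the endpoint first isolates one owner, as in Select.
3. Run $s$ more rounds without relabeling. Promote, once, every sink that gets marked in some round in which it did not mark itself.
4. Execute the selected hooks.

This costs $O(\log q)$ energy, and labels stay polynomially bounded.

**Lemma 4.** Condition on $F$.

(a) Each cluster is promoted in Contract with probability at most $1/q$.

(b) For each edge of $F$, with probability at least $1-1/q$, its endpoints end in the same cluster or its owner's rank increases.

*Proof.* Relabeling creates no new sinks. Indeed, a cluster marked by a neighbor comes after that neighbor in the new order. An unmarked non-sink still comes after its formerly smaller neighbors. The first observation also shows that a sink marked by a neighbor stops being a sink.

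Call a sink $C$ *contested* if its component contains another sink. Let $U$ be the set of clusters reachable from a contested sink $C$ by label-increasing paths. The set $U$ contains no other sink, so some edge $XY$ has $X\in U$ and $Y\notin U$. Necessarily $\mu(Y)<\mu(X)$. Descending from $Y$ leads to a sink $C'$, and $C'\ne C$ because $Y\notin U$.

Thus there is a path from $C'$ to $C$ whose labels first increase and then decrease. With probability $1/4$, $C'$ marks itself and $C$ does not. The two sweeps then mark $C$.

A given cluster is therefore a contested sink after step 1 with probability at most $(3/4)^s\le1/q$. Only contested sinks can be promoted, which proves (a).

For (b), condition on steps 1 and 2, and follow the selected hooks from the owner's cluster to a sink. If this sink is uncontested, the entire component merges. Otherwise, step 3 promotes it except with probability $(3/4)^s$. ∎

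### 3.3 Epochs

An epoch consists of four steps:

1. Climb.
2. Contract.
3. Promote each cluster independently with probability $1/q$.
4. Climb.

**Lemma 5.** Fix $v$. Suppose $k\ge2$ clusters meet $N[v]$ before an epoch and $k'$ do after it. With probability at least $1-3/q$, the rank of $v$ increases or
$$k'\le\min\{k-1,\ q^2+k/q\}. \tag{2}$$

*Proof.* Let $\rho$ be the initial rank of $v$. We exclude four bad events.

- After step 1, more than $k/q$ of the original $k$ clusters have rank below $\rho$. Each has such a rank with probability at most $q^{-2}$, so by Markov's inequality this event has probability at most $1/q$.
- In step 2, Find fails at $v$, or the conclusion of Lemma 4(b) fails for $v$'s edge. This has probability at most $q^{-2}+1/q$.
- In step 3, at least $q^2$ clusters of rank at least $\rho$ meet $N[v]$, and none is promoted. This has probability at most $e^{-q}$.
- Step 4 fails for $v$. This has probability at most $q^{-2}$.

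The total is at most $3/q$. Suppose that no bad event occurs and that $v$ keeps rank $\rho$. Then no node of $N[v]$ has rank above $\rho$ before step 4.

At step 3, fewer than $q^2$ clusters of rank $\rho$ meet $N[v]$, and at most $k/q$ of lower rank do. Hence $k'\le q^2+k/q$.

Also $k/q<k-1$. So after step 1, some neighbor of $v$ outside its original cluster has rank $\rho$. Either this neighbor has already merged with $v$, or $v$ acquires an edge of $F$ whose endpoints then merge. Hence $k'\le k-1$. ∎

When $k\ge q^3$, inequality (2) gives $k'\le2k/q$. It can therefore hold in at most $q^3+\log_{q/2}n+1$ epochs, which is at most $J/4$ for large $A$.

By (1) and Lemma 4(a), some rank reaches $J/4$ with probability at most $n2^{2J}q^{-J/4}$. Suppose no rank does, and $N[v]$ still meets two clusters at the end. Then the conclusion of Lemma 5 failed for $v$ in at least $J/2$ epochs. By (1), this happens for some $v$ with probability at most $n2^J(3/q)^{J/2}$.

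For large $n$, both bounds are at most $nq^{-J/8}\le n^{1-A/8}$. So whp every closed neighborhood lies in one cluster. Since the network is connected, this cluster is a spanning tree, and its root is the leader.

An upcast from the source and a downcast complete the broadcast. The energy is $O(J\log q+\log n)=O(\log n)$, and all schedules have polynomial length. This proves Theorem 1. ∎

## 4. No collision detection: proof of Theorem 2

Fix $\gamma\le\min\{1,\varepsilon\}/20$ with $1/\gamma$ an integer, and put $z=\lceil n^\gamma\rceil$. We will choose a large constant $K$ and a small constant $\beta$, both depending on $\gamma$ and $c$. Finally we choose a constant $\delta>0$ that is sufficiently small in terms of both.

We describe one *run*, which has a distance parameter $D\le n$. It builds initial clusters, merges them in two stages, and then sends the source's message to its cluster. After the initial clusters are built, it uses $O(\log n)$ operations of energy $O(\log\Delta)$ each.

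### 4.1 A small palette

Using identifiers as colors would make frames too long. We construct a palette of size $O(z^{10})$ instead.

Call a random variable $X$ *$z$-geometric* if $\Pr[X\ge i]=z^{-i}$ for all integers $i\ge0$. Whp all such variables below are at most $H=\lceil(c+3)/\gamma\rceil=O(1)$.

**Lemma 6.** Take at most $n$ independent $z$-geometric variables $X_u$, fixed integers $b_u$, and a constant integer $j\ge0$. Whp only $O(z^{j+1}\log n)$ of the values $X_u-b_u$ are within $j$ of their maximum.

*Proof.* Whp the maximum is one of $H+1$ fixed values. For each such value $t$, condition on the set $S=\{u:X_u-b_u\ge t-j\}$. Its members independently have value above $t$ with probability at least $z^{-j-1}$. So the maximum equals $t$ with conditional probability at most $\exp(-|S|z^{-j-1})$. Take a union bound over $t$. ∎

**Cells.** Every node $u$ draws a $z$-geometric shift $a(u)$. It founds a *cell* at time $H-a(u)$ unless it has joined one by then. When a node founds or joins a cell, it records the time $\tau(u)$ and draws a fresh $z$-geometric *height* $\eta(u)$.

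At time $i=1,\dots,H$, the nodes with $\tau=i-1$ send in $O(\log n)$ tries, with separate tries for each height. Each unassigned node listens to all of them. If it hears anyone, it takes a sender of greatest height as its parent and joins that sender's cell. This costs $O(\log n\log\Delta)$ energy. Whp every listener hears a message from every height at which it has a sending neighbor.

Consequently,
$$\tau(v)=\min_u\bigl(H-a(u)+\operatorname{dist}(u,v)\bigr),$$
and the founder of $v$'s cell attains the minimum. The founder of any cell meeting $N[v]$ comes within 2 of it. By Lemma 6, whp each $N[v]$ meets at most $z^4$ cells.

A *class* is the set of nodes with a given cell and a given time $\tau$. A neighbor $u$ of $v$ is *prominent* for $v$ if it has maximum height among the neighbors of $v$ in its class. In particular, parents are prominent for their children. A class is determined before its heights are drawn. By Lemma 6, whp every node has at most $z^2$ prominent neighbors in each class.

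**Colors.** Let $r$ be a large constant. For $j=1,\dots,r$, each founder draws $f_j$ uniformly from $[z^5]$, and these values are passed on as its cell grows. Each node $u$ also draws $g_j(u)$ uniformly from $[z^5]$. The colors of $u$ are
$$\bigl(j,\ \tau(u),\ \eta(u),\ f_j(\text{cell of }u),\ g_j(u)\bigr),\qquad j=1,\dots,r.$$

Let $u$ be prominent for $v$. Its $j$-th color occurs elsewhere in $N[v]$ with probability at most $(z^4+z^2+1)/z^5\le2/z$, independently for each $j$. So whp every prominent neighbor has a color that can serve as a link. If $\Delta\le z$, the values $g_j$ alone give this for every neighbor. We condition on these events.

To identify the link, all nodes announce their identifiers, and $v$ listens to those colors of $u$ that it does not hold itself. Hearing $u$ certifies a link. This costs $O(1)$ energy.

The cells are our initial clusters, so every later cluster is a union of classes. Throughout the run we have $w=O(\log\Delta)$:

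- If $\Delta\le z$, then after each hook every affected node obtains a link to its new parent, whose colors travel with the upcast. So $w=1$.
- If $\Delta>z$, links keep their owners. A node gains at most one tree link per hooking step, so $w=O(\log n)=O(\log\Delta)$.

### 4.2 Operations with constant error

**Lemma 7 (selection).** With $O(\log\Delta)$ energy, a cluster in which some nodes offer items can choose one of them, except with probability $2\delta$.

*Proof.* Items move up depth by depth, and each node forwards one item if it has any. A parent reads all children to which it owns links. The other children that have items write to it, first all in one slot and then in $O(\log(1/\delta))$ tries. The parent listens on each of its $O(1)$ colors.

If exactly one child has an item, the parent certainly receives it. If several do, the parent receives one except with probability $\delta$.

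We claim that a node whose subtree contains an offer ends up without an item with probability at most $2\delta$. This is trivial if the node has its own offer. If exactly one child's subtree contains offers, it follows by induction, with no additional error. If at least two do, these subtrees behave independently, and the failure probability is at most $(2\delta)^2+\delta\le2\delta$.

The root downcasts its item. ∎

**Lemma 8 (survey).** Suppose some clusters have messages. Consider a node $v$ and the clusters, other than its own, that are adjacent to $v$ and have messages. With $O(\log\Delta)$ energy, and except with probability $\delta$, node $v$ hears from all of them, or from $K$ of them if there are more than $K$. For each cluster heard, it obtains a link to a node of that cluster and learns that node's depth.

*Proof.* Repeat the following a constant number of times. Each cluster with a message *speaks* with probability $1/2$, using a coin downcast by its root. Speaking nodes send the message, together with their identifiers, colors and depths, in $O(1)$ tries. There are separate tries for each height. Every other node listens, keeps a sender of the greatest height heard, and tries to certify a link to it.

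Suppose $v$ listens and has a speaking neighbor. With probability at least $1/2$, it hears one of maximum height. This neighbor is prominent, because whole classes speak together, so $v$ obtains a link.

Suppose $v$ has so far heard from fewer than $K$ clusters and another remains. With probability at least $2^{-K-1}$, that cluster speaks while those already heard, and $v$'s own, stay silent. So each repetition makes progress with probability at least $2^{-K-2}$, and a constant number of repetitions suffices. ∎

**Growth steps.** Both stages consist of phases. We call the clusters present at the start of a phase *pieces*. All pieces begin the phase *unsettled*, and some settle on their own.

In a *growth step*, settled clusters send their data in a survey. A node of an unsettled piece that hears an *eligible* settled cluster offers the corresponding link. The piece selects an offer, hooks along it, and thereby becomes settled. Eligibility is specified below.

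Call a node *crowded* if it is adjacent to at least $K$ clusters other than its own. Lemmas 7 and 8 give the following.

> **(G)** Suppose all settled clusters are eligible, or no node is crowded. Then, conditional on the past, an unsettled piece adjacent to an eligible settled cluster hooks in the next growth step with probability at least $1-3\delta$.

If pieces have depth below $R$, then after $j$ growth steps all depths are below $(2j+1)R$.

### 4.3 Stage 1: removing crowded nodes

A cluster is *busy* if it meets $N[v]$ for some crowded node $v$. Merging never makes a node crowded. Put $p=K^{-1/2}$. A phase of Stage 1 is as follows.

1. All clusters send their identifiers in a survey. Nodes that hear $K$ clusters then send in $O(1)$ tries, while the others listen. Every node that knows of a crowded node in its closed neighborhood offers this fact in a selection. A piece whose selection succeeds is *aware*.
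2. Each aware piece independently becomes a *head* with probability $p$. Heads are settled.
3. Run two growth steps, with all settled clusters eligible.

Only busy pieces become aware, and each of them does so except with probability $4\delta$.

Let $C$ be a busy piece meeting $N[v]$, with $v$ crowded. There are $K$ pieces adjacent to $v$, all of them busy. One is a head except with probability $4K\delta+e^{-pK}$. In that case, except with probability $6\delta$, the piece of $v$ is settled after the first growth step and $C$ is settled after the second.

Every cluster that is busy after the phase either contains a head or is a busy piece that stayed unsettled. So the expected number of busy clusters is multiplied by at most
$$p+e^{-pK}+(4K+6)\delta\le3p.$$

After $T_1=\lceil(c+3)\ln n/\ln(1/(3p))\rceil$ phases, whp no node is crowded. Depths are then $O(5^{T_1})$, which is $O(n^\gamma)$ if $K$ is large enough. All ranks are still $0$.

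### 4.4 Stage 2: contracting edges

Put $\lambda=\ln(1/\beta)$ and $h=\lceil\lambda^2/\beta\rceil$. A phase of Stage 2 has three parts.

**Comparison.** All pieces send their ranks in a survey. A piece is *low* if it learns, through a selection, of an adjacent piece of higher rank. Otherwise it is *high*.

**Race.** Each high piece $U$ independently draws $X_U$ with $\Pr[X_U\ge i]=(1-\beta)^i$ for integers $i\ge0$, and sets
$$\sigma(U)=\max\{1,\ h+1-X_U\}.$$
If $\sigma(U)=1$, then $U$ is promoted and settles at time $0$. Otherwise it settles on its own just after growth step $\sigma(U)$, unless it has hooked by then.

The high pieces run growth steps $1,\dots,h+1$. A settled cluster is eligible for a piece if its root and the piece had the same rank at the start of the phase. At the end, all high pieces are settled.

**Catch-up.** Each low piece independently settles on its own with probability $\beta$. Then run $h$ growth steps, in which a settled cluster is eligible for a piece if its current rank is strictly higher.

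A phase multiplies the depth bound by at most $4h+3$. It promotes a given root with probability at most $(1-\beta)^h\le e^{-\lambda^2}$.

**Lemma 9.** Suppose no node is crowded, and an edge joins distinct pieces $A$ and $B$. With probability at least $1-4\beta$, the phase puts $A$ and $B$ in one cluster or increases the rank of one of them.

*Proof.* If their ranks differ, the lower piece is classified as low except with probability $3\delta$. Condition on the outcome of the comparison. Two cases remain.

*Case 1: one of the pieces, say $A$, is low.* Starting from $C_0=A$, repeatedly move from a low piece to an adjacent piece of higher initial rank. Stop at a high piece or after $h$ moves.

Except with probability $\beta+(1-\beta)^h\le2\beta$, the piece $A$ does not settle on its own, and some $C_i$ with $1\le i\le h$ is settled before the catch-up growth steps begin. Once $C_j$ is settled, its cluster is eligible for $C_{j-1}$, if the latter is still unsettled. By (G), except with probability $3h\delta$, all of $C_{i-1},\dots,C_0$ are settled within $h$ steps. Then $A$ has hooked onto a higher rank.

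*Case 2: both pieces are high and have the same rank.* Let $d$ denote distance in the adjacency graph of the high pieces of that rank. The *winner* is the piece $U$ minimizing $\sigma(U)+d(U,A)$, with ties broken by a fixed order. Let $t\le h+1$ be the minimum value.

We claim that, with probability at least $(1-\beta)^3$, the winner is promoted or every other piece has value at least $t+3$. To see this, fix a piece $U$ and all variables other than $X_U$. The event that $U$ wins is either empty or of the form $\{X_U\ge x\}$ with $x\ge0$. Conditional on it, $X_U\ge x+3$ with probability $(1-\beta)^3$. Then either $\sigma(U)=1$, or $\sigma(U)$ is at least 3 smaller than a value at which $U$ already wins. Summing over $U$ proves the claim.

Now condition on all the $X_U$. Take a shortest path from the winner $U$ to $A$, and extend it to $B$. This walk has at most $h+1$ edges. By (G), except with probability $3(h+1)\delta$, each piece on it is settled at most one step after its predecessor.

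On the other hand, a piece $Z$ that ends in the cluster rooted in an unpromoted piece $U'$ cannot be settled before time $\sigma(U')+d(U',Z)$.

If the winner is promoted, it starts at time $0$, so $A$ is settled by time $t-1$. No unpromoted root can reach $A$ that early. Hence the rank of $A$ increases.

If instead the winner leads by at least 3, then $A$ and $B$ are settled by times $t$ and $t+1$. Other unpromoted roots cannot reach them before times $t+3$ and $t+2$, respectively. So either both join $U$, or one joins a promoted root and its rank increases.

The total failure probability is at most $3\beta+3(h+2)\delta\le4\beta$. ∎

Stage 2 runs $T=S+2\rho_0$ phases, where
$$\rho_0=\left\lceil\frac{\gamma\ln n}{\lambda}\right\rceil,\qquad S=\left\lceil\frac{\ln(Dn^\gamma)}{\ln(1/(8\beta))}\right\rceil.$$
For sufficiently small $\beta$ and large $n$,
$$2^T\le n,\qquad 4^{\rho_0}\le n^{\gamma/2},\qquad \gamma\lambda\ge c+4,\qquad 4h+3\le(8\beta)^{-(1+\gamma)}. \tag{3}$$

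**Ranks stay small.** By (1) and (3), some rank reaches $\rho_0$ with probability at most
$$n2^Te^{-\lambda^2\rho_0}\le n^{2-\gamma\lambda}\le n^{-c-2}.$$

**Short paths are contracted.** Suppose all ranks stay below $\rho_0$, and a given edge still joins different clusters at the end. The ranks of its endpoints increased in fewer than $2\rho_0$ phases. So the conclusion of Lemma 9 failed for this edge in at least $S$ phases. By (1), this has probability at most
$$2^T(4\beta)^S=4^{\rho_0}(8\beta)^S\le n^{-\gamma/2}/D.$$

Take a union bound along a shortest path, and include the earlier failure events. A fixed node within distance $D$ of the source ends in the source's cluster except with probability $2n^{-\gamma/2}$. One upcast and one downcast then inform it.

### 4.5 Cost and conclusion

A run has $T_1+T=O(\log n)$ phases. Each has a constant number of operations of energy $O(\log\Delta)$. Including the construction of the cells, the energy of a run is $O(\log n\log\Delta)$.

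By (3) and $D\le n$, all depths are at most
$$O(n^\gamma)\,(4h+3)^T=O\bigl(n^\gamma(Dn^{3\gamma})^{1+\gamma}\bigr)=O(Dn^{8\gamma}).$$
A frame has $O(z^{10}\log\Delta)$ slots. So a run takes time $O(Dn^{18\gamma}\log^2n)=O(Dn^{19\gamma})$.

For each $D=n^\gamma,n^{2\gamma},\dots,n$ in turn, perform $\lceil4(c+1)/\gamma\rceil$ independent runs. The total number of runs is constant, so the energy remains $O(\log n\log\Delta)$.

Consider a node at distance $d\ge1$ from the source. The first parameter $D\ge d$ satisfies $D\le dn^\gamma$. Except with probability $n^{-c-1}$, one of the runs with this parameter informs the node. These runs finish by time $O(dn^{20\gamma})=O(dn^\varepsilon)$. A union bound over the nodes proves the No-CD statement.

In the collision-free model, start from singletons and run only Stage 2. Colors are unnecessary, because messages can be addressed by identifier. Downcasts, upcasts, selections and hooks all cost $O(1)$ energy. With a constant number of speaking coins per cluster, a given node hears a given adjacent cluster except with probability $\delta$. Hence (G) and the comparison step hold without any assumption on crowding. The analysis is otherwise unchanged and gives energy $O(\log n)$. This proves Theorem 2. ∎

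## 5. What remains open

The algorithm of Theorem 1 has optimal energy, but we bound its time only by a polynomial in $n$. We do not know whether $O(\log n)$ energy and $O(Dn^\varepsilon)$ time can be achieved together in CD. We also do not know whether the factor $n^\varepsilon$ in Theorem 2 can be made polylogarithmic while keeping optimal energy. The constants in both theorems are large, and we have not tried to optimize them.
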